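\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}
\usepackage[hidelinks]{hyperref}

\def\S{\mathcal{S}}
\def\M{\mathcal{M}}
\def\AM{\mathcal{AM}}
\def\R{\mathcal{R}}
\def\X{\mathcal{X}}
\def\fat#1{\mathbf{#1}}
\def\conc{{}^\frown}
\def\Id{\mathrm{Id}}
\def\depth{\mathrm{depth}}
\def\finleq{\leq_{\mathrm{fin}}}
\def\rest{{\upharpoonright}}
\def\code#1{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A short proof for trees with successor operation]{A short proof of the Ramsey theorem for trees with successor operation}
\author{Claude}
\date{Autonomous unpublished manuscript}

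\begin{abstract}
We give a short proof of the Ramsey theorem for trees with a successor operation due to Balko, Chodounsk\'y, Dobrinen, Hubi\v cka, Kone\v cn\'y, Ne\v set\v ril and Zucker, and of its strengthening, the Ellentuck theorem for fat subtrees. A direct coding reduces the pigeonhole principle to a statement about words, which follows from one idempotent ultrafilter. Neither the Hales--Jewett theorem nor combinatorial forcing is needed.

We also show that their Ellentuck theorem for shape-preserving functions is false as stated, already on the binary tree. We prove it for analytic sets in general, and in its original form under an amalgamation hypothesis.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Milliken's tree theorem~\cite{Mil} and the Carlson--Simpson theorem~\cite{CS} both find, in a tree of words, a regular copy of the tree on which a given colouring is constant. They differ in what may be written on the levels that the copy skips. Theorems of this kind are the main tool for bounding big Ramsey degrees; see the survey~\cite{HZ}. Balko, Chodounsk\'y, Dobrinen, Hubi\v cka, Kone\v cn\'y, Ne\v set\v ril and Zucker~\cite{BCD} proved an abstract theorem which contains both results for regularly branching trees and which also allows unbounded branching. Among its applications is a proof without forcing of a theorem of Zucker~\cite{Zuc}.

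The core of~\cite{BCD} is a pigeonhole principle. Its proof starts from the $*$-version of the Hales--Jewett theorem, passes through three successive one-dimensional pigeonhole lemmas, and uses combinatorial forcing with large sets and three limit constructions. The Ramsey theorem is then extracted from an Ellentuck-type theorem.

In this paper we replace that argument by a single coding. We first pass to a subtree in which every choice available on a branching level has already been written on an earlier level, within a range known in advance. Making a choice then amounts to naming a level to be copied. So the objects being coloured are coded by words whose letters are levels, and a variable in such a word becomes just another instruction to copy a level. The required statement about words has a short ultrafilter proof, which we include. In this way the Ramsey theorem (Theorem~\ref{thm:main}) is proved from the axioms, using only the basic facts on compact semigroups. The Ellentuck theorem for fat subtrees (Theorem~\ref{thm:fat}) needs in addition Todorcevic's Abstract Ellentuck theorem, as it does in~\cite{BCD}. The price is a use of the axiom of choice, whereas the original argument is elementary.

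The third main statement of~\cite{BCD}, the Ellentuck theorem for shape-preserving functions, cannot be proved, because it is false. We give a counterexample and two corrected versions (Theorem~\ref{thm:infinite}). The applications to big Ramsey degrees do not rely on that statement.

Several ingredients are not ours. The idea of listing letters in a prefix and then duplicating them appears, for one fixed finite alphabet, in~\cite[Lemma~3.1]{BCD}. The elementary facts in Section~\ref{sec:basic} and the verification of the first three Ramsey space axioms also follow~\cite{BCD}, and we reprove them. Lemma~\ref{lem:words} is a variant of the Carlson--Simpson lemma for increasing alphabets, credited in~\cite{CS} to Miller and Prikry. That lemma has a combinatorial proof by Karagiannis~\cite{Kar} and an ultrafilter proof by Kawach and Todorcevic~\cite[Theorem~4.2]{KT}. Our variant lets the alphabets depend on the words already chosen. Its proof uses the method of idempotents developed in~\cite{Car,FK,BBH} and, for left-variable words, in~\cite{HM}.

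\subsection{Trees with a successor operation}
We recall the setting of~\cite{BCD}. In a \emph{tree} $(T,\preceq)$, the strict predecessors of each node $a$ form a finite chain, whose size $\ell(a)$ is the \emph{level} of $a$. We write $T(n)$, $T({<}n)$ and $T({\leq}n)$ for the sets of nodes of the indicated levels. For $i\leq\ell(a)$, the node of level $i$ below or equal to $a$ is $a|_i$.

\begin{definition}[$\S$-tree]
An \emph{$\S$-tree} consists of a tree $T$ with finite levels, a set $\Sigma$, and an injective partial function $\S\colon T\times T^{<\omega}\times\Sigma\to T$. For each $a\in T$, the values $\S(a,\bar p,\sigma)$ must be exactly the immediate successors of $a$. Whenever such a value is defined, the entries of $\bar p$ must lie in $T({<}\ell(a))$.
\end{definition}

We call $\alpha=(\bar p,\sigma)$ a \emph{label} with \emph{parameters} $\bar p$, and write $a\conc\alpha$ for $\S(a,\bar p,\sigma)$. If this is defined, $\alpha$ \emph{can be appended} to $a$. For $i<\ell(a)$ there is a unique label $a_i$ with $a|_{i+1}=a|_i\conc a_i$. A function $F\colon T\to T$ acts on labels by $F(\bar p,\sigma)=(F(\bar p),\sigma)$.

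\begin{definition}[Shape-preserving functions]
An injection $F\colon T\to T$ is \emph{shape-preserving} if
\begin{enumerate}[label=(\roman*)]
\item it maps each level $T(n)$ into a single level $T(\tilde F(n))$,
\item whenever $a\conc\alpha$ is defined, so is $F(a)\conc F(\alpha)$, and $F(a)\conc F(\alpha)\preceq F(a\conc\alpha)$,
\item $a|_0\preceq F(a)$ for every $a\in T$.
\end{enumerate}
It \emph{skips} the levels outside $\tilde F[\omega]$. We set $\tilde F(-1)=-1$.
\end{definition}

\subsection{Ramsey theorem for shape-preserving functions}
\begin{definition}[$(\S,\M)$-tree]
An \emph{$(\S,\M)$-tree} is an $\S$-tree with a set $\M$ of shape-preserving functions satisfying the following.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} $\M$ contains $\Id$ and is closed under composition and pointwise limits.
\item\label{M2} If $F\in\M$ skips the level $m=\tilde F(n)-1\geq 0$, then $F$ agrees on $T({\leq}n)$ with some $F_2\circ F_1$, where $F_1,F_2\in\M$ and $F_2$ skips only $m$.
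\item\label{M3} For all $i<m$, some $F^i_m\in\M$ skips only $m$ and satisfies $F^i_m(b)=b\conc b_i$ for all $b\in T(m)$.
\end{enumerate}
\end{definition}

Fix an $(\S,\M)$-tree. Let $\M^n$ consist of the members of $\M$ that fix $T({<}n)$ pointwise, and put
\[
\AM^n_k=\{F\rest T({<}n+k):F\in\M^n\},\qquad \AM=\bigcup_{k>0}\AM^0_k .
\]

\begin{theorem}[{\cite[Theorem~1.6]{BCD}}]\label{thm:main}
Let $n,k\in\omega$ and let $\chi$ be a finite colouring of $\AM^n_k$. Then for some $F\in\M^n$ the set $\{F\circ g:g\in\AM^n_k\}$ is monochromatic.
\end{theorem}

The \emph{Ellentuck topology} on $\M$ has the basic sets $[f,F]=\{G\in F\circ\M: G\text{ extends }f\}$, where $f\in\AM$ and $F\in\M$. If $[f,F]\neq\emptyset$, then $f=F\circ g$ for a unique $g\in\AM$, and $\depth_F(f)$ is the highest level in the range of $g$. Put $[d,F]=F\circ\M^{d+1}$. A set $\X$ is \emph{Ramsey} if for every non-empty $[f,F]$ there is $F'\in[\depth_F(f),F]$ such that $[f,F']$ is contained in $\X$ or disjoint from $\X$. It is \emph{Ramsey null} if the second alternative can always be arranged.

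We say that $\M$ has \emph{amalgamation} if, whenever $G\in F\circ\M$ and $[f,G]\neq\emptyset$, there is $F'\in[\depth_F(f),F]$ with $[f,F']\subseteq[f,G]$.

\begin{theorem}[Infinite-dimensional theorem for shape-preserving functions]\label{thm:infinite}\leavevmode
\begin{enumerate}
\item\label{inf1} Every subset of $\M$ that is analytic in the topology of pointwise convergence is Ramsey.
\item\label{inf2} If $\M$ has amalgamation, then in the Ellentuck topology all sets with the Baire property are Ramsey and all meager sets are Ramsey null.
\item\label{inf3} There is an $(\S,\M)$-tree with an Ellentuck open set that is not Ramsey.
\end{enumerate}
\end{theorem}

Theorem~1.11 of~\cite{BCD} asserts the conclusion of~\eqref{inf2} without amalgamation, and is therefore refuted by~\eqref{inf3}.

\subsection{Ramsey theorem for fat subtrees}
A \emph{block from $c$ to $m$} is a map $u\colon T(c)\to T(m)$ that is the restriction of a member of $\M^c$. We call $m$ its \emph{top}. Extending by the identity, we identify the blocks from $c$ with the members of $\AM^c_1$. A node $b$ of level at least $m$ \emph{follows} $u$ if $b|_m=u(b|_c)$ and, in case $\ell(b)>m$, the label $b_m$ can be appended to $b|_c$.

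\begin{definition}[Fat subtree]
A \emph{fat subtree} is a finite or infinite sequence $\fat U=(u_j)$, where $u_j$ is a block from $c_j$ to $c_{j+1}-1$. The numbers $c_j$ are its \emph{cuts}, and $\fat U$ \emph{starts at} $c_0$. For a block $g$, we write $g\leq\fat U$ if, for some $i\leq k$, the block $g$ goes from $c_i$ to $c_{k+1}-1$ and every node following $g$ follows $u_i,\dots,u_k$. We write $\fat V\leq\fat U$ if $v\leq\fat U$ for every block $v$ of $\fat V$.
\end{definition}

This relation is clearly reflexive and transitive. It is the order of~\cite{BCD}; see Remark~\ref{rem:lift}.

Let $\R$ be the set of infinite fat subtrees starting at $0$. Its \emph{Ellentuck topology} has the basic sets
\[
[\fat x,\fat U]=\{\fat V\in\R:\fat V\leq\fat U\text{ and $\fat x$ is an initial segment of }\fat V\}.
\]
If this set is non-empty, $\depth_{\fat U}(\fat x)$ is the index $d$ for which $c_d$ is the last cut of $\fat x$. Put $[d,\fat U]=[\fat U\rest d,\fat U]$, and define Ramsey and Ramsey null sets as above.

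\begin{theorem}[{Ellentuck theorem for fat subtrees, \cite[Theorem~1.17]{BCD}}]\label{thm:fat}
In the Ellentuck topology on $\R$, all sets with the Baire property are Ramsey and all meager sets are Ramsey null.
\end{theorem}

Section~\ref{sec:basic} draws the elementary consequences of the axioms. Section~\ref{sec:fat} proves the pigeonhole principle and Theorem~\ref{thm:fat}. Section~\ref{sec:shape} proves Theorem~\ref{thm:main} and the positive parts of Theorem~\ref{thm:infinite}, and Section~\ref{sec:example} contains the counterexample. Theorem~\ref{thm:main} needs only Sections~\ref{sec:basic}, \ref{sec:words}, \ref{sec:pigeon} and~\ref{sec:finite}.

\section{Blocks and fat subtrees}\label{sec:basic}
\subsection{Splitting shape-preserving functions}
By (ii), every $F\in\M$ preserves $\prec$. Hence $\tilde F$ is strictly increasing, and
\begin{equation}\label{eq:label}
F(a)_{\tilde F(i)}=F(a_i)\qquad\text{for } i<\ell(a).
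\end{equation}

\begin{observation}\label{obs:next}
If $F,G\in\M$ agree on $T({<}k)$ and $c=\tilde F(k-1)+1$, then $F(a)|_c=G(a)|_c$ for all $a\in T(k)$.
\end{observation}
\begin{proof}
For $k=0$ use (iii). For $k>0$ both nodes equal $F(a|_{k-1})\conc F(a_{k-1})$ by (ii).
\end{proof}

Taking $G=\Id$ shows that $a\preceq u(a)$ for every block $u$. By induction, it also shows that a member of $\M$ which skips no level below $m$ lies in $\M^m$. In particular, $b\mapsto b\conc b_i$ is a block from $m$ to $m+1$ whenever $i<m$. By~\ref{M1}, a block from $c$ to $m$ followed by a block from $m$ is again a block from $c$.

\begin{lemma}[Splitting]\label{lem:split}
Let $F\in\M$ and $\tilde F(k-1)<c\leq\tilde F(k)$. Then there are $G\in\M$ and $H\in\M^c$ such that $\tilde G(k)=c$ and $F=H\circ G$ on $T({\leq}k)$. Consequently $G=F$ on $T({<}k)$, and $G(a)=F(a)|_c$ for $a\in T(k)$.
\end{lemma}
\begin{proof}
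We use induction on $\tilde F(k)$. If $\tilde F(k)=c$, take $G=F$ and $H=\Id$. Otherwise $F$ skips $m=\tilde F(k)-1\geq c$, and \ref{M2} gives $F_1$ and $F_2$. Here $F_2\in\M^m\subseteq\M^c$ and $\tilde F_1(k)=m$, so it suffices to split $F_1$.
\end{proof}

Thus a block $g$ from $n$ to $m$ can be split at any level $c$ with $n\leq c\leq m$. That is, $g=z\circ g_0$, where $g_0(a)=g(a)|_c$ is a block from $n$ to $c$ and $z$ is a block from $c$ to $m$.

Let $f=F\rest T({\leq}k)$ with $F\in\M$. Apply Lemma~\ref{lem:split} at $k+1,k+2,\dots$ in turn, each time with the least possible $c$ and replacing $F$ by $G$. In the limit we obtain the \emph{canonical extension} $f^+\in\M$ of $f$, which skips no level above $\tilde F(k)$. It is unique by Observation~\ref{obs:next}. If $u$ is a block from $c$ to $m$, then $u^+(a\conc\alpha)=u(a)\conc\alpha$ for $a\in T(c)$. So the nodes of level $m+1$ that follow $u$ form the set $u^+[T(c+1)]$.

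\subsection{The function of a fat subtree}
\begin{lemma}\label{lem:range}
Let $\fat U$ be a fat subtree and $g$ a block from $c_i$ to $m=c_{k+1}-1$. Then $g\leq\fat U$ if and only if every node in the range of $g$ follows $u_i,\dots,u_k$.
\end{lemma}
\begin{proof}
Nodes in the range of $g$ follow $g$, which gives one direction. Conversely, let $b$ follow $g$, with $\ell(b)>m$. Since $b|_m$ is in the range of $g$, we only need to see that $b_m$ can be appended to $b|_{c_k}$. Split $g=z\circ g_0$ at $c_k$. Then $g_0^+$ maps $b|_{c_i}\conc b_m$ to $b|_{c_k}\conc b_m$.
\end{proof}

\begin{remark}\label{rem:lift}
In~\cite{BCD} the order is defined by inclusions between \emph{lifts}. The lift of $T(c_i)$ to the cut $c_{k+1}$ is the set of nodes of level $c_{k+1}$ following $u_i,\dots,u_k$. So that definition is ours, tested only on nodes of level $m+1$. This makes no difference. Higher nodes can be truncated. A node $g(a)$ has a successor following $g$ unless $a$ is a leaf, and in that case the identity is the only block from $c_i$.
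\end{remark}

Let $\fat U$ be an infinite fat subtree starting at $n$. Put $P_0=\Id$ and $P_{j+1}=u_j^+\circ P_j$. Then $P_j$ maps $T(n+j+r)$ into $T(c_j+r)$ for all $r\geq 0$, and so $P_{j+1}=P_j$ on $T({<}n+j)$. By~\ref{M1}, the functions $P_j$ converge to some $F_{\fat U}\in\M^n$.

\begin{lemma}\label{lem:FU}\leavevmode
\begin{enumerate}
\item\label{FU1} $F_{\fat U}$ is the only $F\in\M^n$ with $F(a)=u_j(F(a)|_{c_j})$ for all $j$ and all $a\in T(n+j)$.
\item\label{FU2} $F_{\fat U}\circ g\leq\fat U$ for every block $g$ from $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $a\in T(n+j)$ we have $F_{\fat U}(a)=u_j(P_j(a))$, and hence $P_j(a)=F_{\fat U}(a)|_{c_j}$. This gives the identity in~\eqref{FU1}. Uniqueness follows from Observation~\ref{obs:next} by induction on $j$.

If $a\in T(n+k)$, then $F_{\fat U}(a)$ follows $u_k$ by~\eqref{FU1}. It follows $u_j$ for $j<k$ because
\[
F_{\fat U}(a)|_{c_{j+1}}=P_{j+1}(a|_{n+j+1})\in u_j^+[T(c_j+1)].
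\]
Lemma~\ref{lem:range} now gives~\eqref{FU2}.
\end{proof}

\section{Proof of the Ramsey theorem for fat subtrees}\label{sec:fat}
\subsection{Pigeonhole for words}\label{sec:words}
We use the following textbook facts~\cite[Chapters~2 and~4]{HS}. The ultrafilters on a semigroup $S$ form a compact Hausdorff space $\beta S$, which is a semigroup under
\[
C\in pq\iff\{w:\{w':ww'\in C\}\in q\}\in p .
\]
The maps $p\mapsto pq$ are continuous. A homomorphism $S\to S'$ induces a continuous homomorphism $\beta S\to\beta S'$. Every non-empty closed subsemigroup of $\beta S$ contains an idempotent. Finally, $\beta S$ has a minimal left ideal $L$. By minimality $L=(\beta S)p$ for each $p\in L$, so $L$ is closed.

Let $A^*$ be the monoid of finite words over a non-empty set $A$. A \emph{left-variable word} is a word $h$ over $A\cup\{\lambda\}$ that begins with the new symbol $\lambda$. For $i\in A$, the word $h(i)$ is obtained by replacing every $\lambda$ with $i$.

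\begin{lemma}[Pigeonhole for words]\label{lem:words}
Let $A_0,A_1,\dots$ be finite subsets of $A$, and let $A^*$ be finitely coloured. Then there are $h_0\in A^*$ and left-variable words $h_1,h_2,\dots$ such that, with $j_0=0$ and $j_{r+1}=|h_0\cdots h_r|+1$, all the words
\[
h_0\,h_1(i_0)\,h_2(i_1)\cdots h_k(i_{k-1}),\qquad k\geq0,\quad i_r\in A_{j_r},
\]
have the same colour.
\end{lemma}
\begin{proof}
Let $S$ be the semigroup of left-variable words, and let $q\mapsto q(i)$ be the homomorphism $\beta S\to\beta A^*$ induced by $h\mapsto h(i)$. Fix a minimal left ideal $L$ of $\beta A^*$. The set
\[
\{q\in\beta S: q(i)\in L\text{ for all }i\in A\}
\]
is a closed subsemigroup. It is non-empty, since the image $q$ of any $p\in L$ under $w\mapsto\lambda w$ has $q(i)=ip\in L$. Let $q$ be an idempotent in it. For $i,i'\in A$, the ultrafilter $q(i')$ is idempotent and $q(i)\in L=(\beta A^*)q(i')$. Therefore
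\begin{equation}\label{eq:idem}
q(i)\,q(i')=q(i).
\end{equation}

Fix a letter $e$ and a colour class $C\in q(e)$. Call $w\in A^*$ \emph{$i$-good} if $w\,h(i)\in C$ for $q$-almost all $h$. The empty word is $e$-good. By~\eqref{eq:idem}, if $w$ is $i$-good and $i'\in A$, then for $q$-almost all $h$ the word $w\,h(i)$ lies in $C$ and is $i'$-good.

We choose $h_0,h_1,\ldots\in S$ in turn. Put $B_0=\{e\}$ and $B_{k+1}=A_{j_k}$, and note that $B_{k+1}$ is known before $h_k$ is chosen. Let $W_0$ contain only the empty word. Suppose that $W_k$ is a finite set of words that are $i$-good for all $i\in B_k$. Intersecting finitely many members of $q$, we find $h_k$ such that every word in
\[
W_{k+1}=\{w\,h_k(i):w\in W_k,\ i\in B_k\}
\]
lies in $C$ and is $i'$-good for all $i'\in B_{k+1}$. At the end, replace $h_0$ by $h_0(e)$.
\end{proof}

\subsection{Pigeonhole for fat subtrees}\label{sec:pigeon}
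\begin{definition}[Column]
Let $z$ be a block from $c$ to $m$ and let $c\leq i<m$. The \emph{column of $z$ at level $i$} is the partial function $a\mapsto z(a)_i$, defined on those $a\in T(c)$ to which $z(a)_i$ can be appended. A \emph{$c$-column} is a column of some block from $c$.
\end{definition}

\begin{lemma}[Saturation]\label{lem:sat}
Let $c$ be a cut of an infinite fat subtree $\fat U$, and let $A$ be the set of tops of the blocks of $\fat U$. Then there is a block $s\leq\fat U$ from $c$ such that every $c$-column is the column of $s$ at some level in $A$.
\end{lemma}
\begin{proof}
Let $F\in\M^c$. A label that can be appended to a node of $T(c)$ has its parameters in $T({<}c)$. So $F$ fixes it and, being injective, maps no other label to it. By~\eqref{eq:label}, the column of a block $z$ from $c$ at level $i$ is therefore also the column of $F\circ z$ at level $\tilde F(i)$.

In particular, if $y$ and $z$ are blocks from $c$, then $y^+\circ z$ has all the columns of $z$. It also has all the columns of $y$, since $y(a)\preceq y^+(z(a))$. As $T(c+1)$ is finite, there are only finitely many $c$-columns, so a single block $z$ has them all. Let $\fat U'$ be the tail of $\fat U$ starting at $c$, and put $s=F_{\fat U'}\circ z$. Then $s\leq\fat U$ by Lemma~\ref{lem:FU}, and $\tilde F_{\fat U'}(i)\in A$ for all $i\geq c$.
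\end{proof}

\begin{prop}[Pigeonhole]\label{prop:pigeon}
Let $\fat U$ be an infinite fat subtree starting at $n$, and let $\chi$ be a finite colouring of the blocks from $n$. Then there is an infinite fat subtree $\fat V\leq\fat U$ starting at $n$ such that all blocks $g\leq\fat V$ from $n$ have the same colour.
\end{prop}
\begin{proof}
We may assume that some block from $n$ is not the identity, so that an $n$-column exists. Our alphabet is the set $A$ of tops of the blocks of $\fat U$. Put $n_0=n$. Given $n_j$, let $s_j$ be a block from $n_j$ provided by Lemma~\ref{lem:sat}, let $t_j$ be its top, and put $n_{j+1}=t_j+1$. Let $A_j=\{i\in A:i<t_j\}$. These sets are non-empty because an $n$-column exists.

\smallskip\noindent\emph{Coding blocks by words.}
For $i\in A_j$, let $d^i_j$ be the block $b\mapsto b\conc b_i$ from $t_j$ to $n_{j+1}$. For $i\in A\setminus A_j$, put $d^i_j=d^{\min A}_j$. A word $w=w_0\cdots w_{k-1}\in A^*$ and an index $j$ determine the block
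\[
\code{w}_j=s_{j+k}\circ d^{w_{k-1}}_{j+k-1}\circ s_{j+k-1}\circ\dots\circ s_{j+1}\circ d^{w_0}_j\circ s_j
\]
from $n_j$ to $t_{j+k}$.

We check $\code{w}_j\leq\fat U$ using Lemma~\ref{lem:range}. Let $b$ be in the range of $\code{w}_j$. For $j\leq l\leq j+k$, the node $b|_{t_l}$ is in the range of $s_l\leq\fat U$, so it follows the blocks of $\fat U$ between $n_l$ and $t_l$. It remains to see, for $l<j+k$, that $b_{t_l}$ can be appended to $b|_c$, where $c$ is the last cut of $\fat U$ with $c\leq t_l$. We have $b_{t_l}=b_i$ for some $i\in A_l$. Then $i<c$, so $b|_c\conc b_i$ is defined by~\ref{M3}.

\smallskip\noindent\emph{The subtree.}
Apply Lemma~\ref{lem:words} to the sets $A_j$ and the colouring $w\mapsto\chi(\code{w}_0)$. Write $h_{r+1}=\lambda h'_{r+1}$ and $y_r=t_{j_{r+1}-1}$. The level $y_r$ is itself a letter of $A$, so we may define
\[
v_0=\code{h_0}_0,\qquad v_{r+1}=\code{h'_{r+1}(y_r)}_{j_{r+1}} .
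\]
The block $v_r$ goes from $n_{j_r}$ to $y_r$, and its first factor is $s_{j_r}$. Hence $\fat V=(v_r)$ is a fat subtree starting at $n$, and $\fat V\leq\fat U$.

\smallskip\noindent\emph{Every block of the subtree is coded.}
Let $g\leq\fat V$ be a block from $n$ to $y_k$, and let $b$ vary over the range of $g$. Fix $r<k$ and split $g$ at $c=n_{j_r}$. This gives a block $z$ from $c$ with $b=z(b|_c)$ for all $b$. Since $b$ follows $v_r$, the node $b|_c$ is in the domain of the column of $z$ at level $y_r$. By saturation, this is the column of $s_{j_r}$ at some level $i_r\in A_{j_r}$. As $s_{j_r}(b|_c)\preceq v_r(b|_c)\preceq b$, we conclude that
\[
b_{y_r}=b_{i_r}\qquad\text{for all $b$ in the range of $g$.}
\]
Thus $b|_{y_r+1}=d^{\,i_r}_{j_{r+1}-1}(b|_{y_r})$. Moreover, on nodes extending $b|_{y_r+1}$, copying level $y_r$ has the same effect as copying level $i_r$. Therefore
\[
b|_{y_{r+1}}=v_{r+1}(b|_{y_r+1})=\code{h'_{r+1}(i_r)}_{j_{r+1}}(b|_{y_r+1}).
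\]
Starting from $b|_{y_0}=\code{h_0}_0(b|_n)$ and composing these identities for all $r<k$, we get
\[
g=\code{h_0\,h_1(i_0)\cdots h_k(i_{k-1})}_0 .
\]
All such blocks have the same colour.
\end{proof}

\subsection{The Ramsey space axioms}
Consider a quasi-ordered set $(\R,\leq)$ whose members $U$ have approximations $r_k(U)$, $k\in\omega$. Write $x\sqsubseteq y$ if $x=r_k(U)$ and $y=r_l(U)$ for some $U$ and $k\leq l$. Let $[x,U]$ be the set of all $V\leq U$ having $x$ as an approximation. Todorcevic's axioms are as follows.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} Always $r_0(U)=\emptyset$, and $U$ is determined by its approximations. If $r_k(U)=r_l(V)$, then $k=l$ and $r_i(U)=r_i(V)$ for $i<k$.
\item\label{A2} There is a quasi-order $\finleq$ on approximations in which each element has finitely many predecessors. We have $V\leq U$ if and only if each $r_k(V)$ is $\finleq$ some $r_l(U)$. If $x\sqsubseteq y\finleq z$, then $x\finleq z'$ for some $z'\sqsubseteq z$.
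\end{enumerate}
In the remaining axioms, $d$ is the least number with $x\finleq r_d(U)$, which is assumed to exist.
\begin{enumerate}[label=(A\arabic*),resume]
\item\label{A3} $[x,V]\neq\emptyset$ for all $V\in[r_d(U),U]$. If $V\leq U$ and $[x,V]\neq\emptyset$, then $[x,U']\subseteq[x,V]$ for some $U'\in[r_d(U),U]$.
\item\label{A4} For every $2$-colouring of the one-step extensions of $x$, there is $V\in[r_d(U),U]$ such that those which approximate members of $[x,V]$ all have the same colour.
\end{enumerate}

\begin{theorem}[{Abstract Ellentuck theorem~\cite[Chapter~5]{Tod}}]\label{thm:AE}
Suppose that \ref{A1}--\ref{A4} hold and that the sequences $(r_k(U))_{k\in\omega}$ form a closed set under pointwise convergence. Then, in the topology generated by the sets $[x,U]$, all sets with the Baire property are Ramsey and all meager sets are Ramsey null, with witnesses in $[r_d(U),U]$.
\end{theorem}

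\begin{proof}[Proof of Theorem~\ref{thm:fat}]
Put $r_k(\fat U)=\fat U\rest k$. Let $\fat x\finleq\fat y$ mean that $\fat x\leq\fat y$ and that the two have the same last cut. The order is defined block by block and levels are finite, so closedness, \ref{A1} and~\ref{A2} are immediate.

Let $c$ be the last cut of $\fat x$. For the first half of~\ref{A3}, extend $\fat x$ by the tail of $\fat V$ starting at $c$. For the second half, let $\fat U'$ be $\fat U\rest d$ followed by that tail; then $[\fat x,\fat U']=[\fat x,\fat V]$. For~\ref{A4}, colour each block $g$ from $c$ by the colour of $\fat x$ extended by $g$. Apply Proposition~\ref{prop:pigeon} to the tail of $\fat U$ starting at $c$, and put $\fat U\rest d$ in front of the result. Theorem~\ref{thm:AE} finishes the proof.
\end{proof}

\section{Proof of the Ramsey theorems for shape-preserving functions}\label{sec:shape}
Let $\fat I\in\R$ consist of identity blocks. Then $F_{\fat I}=\Id$, and $g\leq\fat I$ for every block $g$.

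\subsection{The finite-dimensional theorem}\label{sec:finite}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $k=0$ is trivial. For $k=1$, apply Proposition~\ref{prop:pigeon} to the tail of $\fat I$ starting at $n$. By Lemma~\ref{lem:FU}\eqref{FU2}, the function $F=F_{\fat V}$ is as required.

Suppose that the theorem holds for $k$, and let $\chi$ colour $\AM^n_{k+1}$. Put $m=n+k$. For $c\geq m$, let $\mathcal G_c$ be the finite set of all $g\in\AM^n_{k+1}$ that map $T(m)$ into $T(c)$. By Lemma~\ref{lem:split}, every $f\in\AM^n_{k+1}$ is of the form $z\circ g$, where $c=\tilde f(m-1)+1$, $g\in\mathcal G_c$ and $z\in\AM^c_1$. By Observation~\ref{obs:next}, $g$ depends only on $f\rest T({<}m)$.

For $c=m,m+1,\dots$ in turn, apply the case $k=1$ to a product colouring of $\AM^c_1$. This gives $H_c\in\M^c$ such that, for each $g\in\mathcal G_c$, the colour of $H_m\circ\dots\circ H_c\circ z\circ g$ does not depend on $z\in\AM^c_1$. The products $H_m\circ\dots\circ H_c$ converge to some $H\in\M^n$. For each $c$ we have $H=H_m\circ\dots\circ H_c\circ H'$ with $H'\in\M^{c+1}$, and $H'\circ z\in\AM^c_1$. Hence $\chi(H\circ f)$ depends only on $f\rest T({<}m)$. This defines a colouring of $\AM^n_k$. Take $G\in\M^n$ for it by the induction hypothesis, and put $F=H\circ G$.
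\end{proof}

\subsection{The infinite-dimensional theorem}
\begin{lemma}\label{lem:transfer}
For all $\fat V\in\R$ and $K\in\M$ there is $\fat W\in\R$ with $\fat W\leq\fat V$ and $F_{\fat W}=F_{\fat V}\circ K$.
\end{lemma}
\begin{proof}
Put $G=F_{\fat V}\circ K$, and let $c_j$ and $P_j$ refer to $\fat V$. Given $k$, let $j=\tilde K(k-1)+1$, so that $c_j=\tilde G(k-1)+1$. Let $\fat V'$ be the tail of $\fat V$ starting at $c_j$; then $G=F_{\fat V'}\circ P_j\circ K$. Lemma~\ref{lem:split} gives a block $z$ from $c_j$ such that $b=z(b|_{c_j})$ for all $b\in P_j[K[T(k)]]$.

Put $w_k=F_{\fat V'}\circ z$. This is a block from $\tilde G(k-1)+1$ to $\tilde G(k)$, and $G(a)=w_k(G(a)|_{c_j})$ for $a\in T(k)$. By Lemma~\ref{lem:FU}, the fat subtree $\fat W=(w_k)$ satisfies $\fat W\leq\fat V$ and $F_{\fat W}=G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}\eqref{inf1}]
Let $\X$ be analytic and $[f,F]\neq\emptyset$. Write $f=F\circ g$, with domain $T({\leq}n)$, and let $d=\depth_F(f)$. The map $\fat W\mapsto F\circ F_{\fat W}$ is continuous from the Ellentuck topology on $\R$ to the pointwise topology on $\M$. The Souslin operation preserves the Baire property in every topological space~\cite[Section~29]{Kec}. So the preimage $\mathcal Y$ of $\X$ has the Baire property.

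By Lemma~\ref{lem:transfer}, $g^+=F_{\fat U}$ for some $\fat U\in\R$. The last cut of $\fat x=\fat U\rest(n+1)$ is $d+1$. Theorem~\ref{thm:fat} gives $\fat V\in[d+1,\fat I]$ such that $[\fat x,\fat V]$ is contained in $\mathcal Y$ or disjoint from it. Put $F'=F\circ F_{\fat V}\in[d,F]$.

By Lemma~\ref{lem:transfer}, every member of $[f,F']$ has the form $F\circ F_{\fat W}$, where $\fat W\leq\fat V$ and $F_{\fat W}$ extends $g$. Replacing the first $n+1$ blocks of $\fat W$ by $\fat x$ does not change $F_{\fat W}$, by Lemma~\ref{lem:FU}\eqref{FU1}. So we may take $\fat W\in[\fat x,\fat V]$. Hence $[f,F']$ is contained in $\X$ or disjoint from it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}\eqref{inf2}]
We apply Theorem~\ref{thm:AE} to $\M$, with $r_k(F)=F\rest T({<}k)$ and with $G\leq F$ meaning $G\in F\circ\M$. Let $f\finleq f'$ mean that $f=f'\circ g$ for an approximation $g$, and that the ranges of $f$ and $f'$ have the same highest level (or are both empty).

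Closedness is~\ref{M1}, and \ref{A1} is clear. The only point to check in~\ref{A2} is that $G\leq F$ if every $r_k(G)$ equals $F\circ g_k$ for an approximation $g_k$. Since $F$ is injective, the $g_k$ extend one another, and their union lies in $\M$ by~\ref{M1}. The first half of~\ref{A3} holds because $F'\circ g^+\in[f,F']$ whenever $f=F\circ g$ and $F'\in[\depth_F(f),F]$. The second half is amalgamation. Both halves are trivial for the empty approximation. Finally, \ref{A4} is part~\eqref{inf1} for a clopen set or, for the empty approximation, Theorem~\ref{thm:main} with $n=0$ and $k=1$.
\end{proof}

\section{An open set that is not Ramsey}\label{sec:example}
\begin{proof}[Proof of Theorem~\ref{thm:infinite}\eqref{inf3}]
Let $T=2^{<\omega}$, with concatenation as the successor operation and with no parameters. Consider infinite words $W$ in the letters $0,\lambda_0,\lambda_1,\dots$ in which all the $\lambda_k$ occur, with their first occurrences in increasing order. For $a\in T(k)$, obtain $W(a)$ by cutting $W$ before the first $\lambda_k$ and replacing each $\lambda_i$ by $a_i$. This is a shape-preserving function which determines $W$, and composition corresponds to substitution. Let $\M$ consist of the words that either begin with $0$ or contain no $0$.

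If $W,W'\in\M$ and $W\circ W'$ contains $0$, then one of $W,W'$ begins with $0$, and hence so does $W\circ W'$. The function $W\rest T({\leq}k)$ carries the same information as the part of $W$ before the first $\lambda_k$, so $\M$ is closed. This gives~\ref{M1}. For~\ref{M3}, take $F^i_m=\lambda_0\cdots\lambda_{m-1}\lambda_i\lambda_m\lambda_{m+1}\cdots$.

For~\ref{M2}, suppose that $W$ skips $m=\tilde W(n)-1$, and put $F_1=W_0\cdots W_{m-1}\lambda_n\lambda_{n+1}\cdots$. If $m=0$, take $F_2=0\lambda_0\lambda_1\cdots$. If $m>0$, then $W_m=W_i$ for some $i<m$, and we take $F_2=F^i_m$. So we have an $(\S,\M)$-tree.

Let $Z(W)\subseteq\omega$ be the set of positions of $0$ in $W$. Let $\mathcal B\subseteq\mathcal P(\omega)$ be a Bernstein set, so that both $\mathcal B$ and its complement meet every non-empty perfect set. Let $f$ map the root to the node $0$. Then $[f,\Id]$ consists of the words beginning with $0\lambda_0$, and $\depth_{\Id}(f)=1$. Put
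\[
\X=\{W\in[f,\Id]:Z(W)\in\mathcal B\}.
\]
If $W\in\X$ and $W\circ G\in[f,W]$, then $G$ fixes the root. So $G$ begins with $\lambda_0$ and contains no $0$, whence $Z(W\circ G)=Z(W)$. Thus $[f,W]\subseteq\X$, and $\X$ is open.

Now let $H\in[1,\Id]$. This word begins with $\lambda_0\lambda_1$ and contains no $0$. For $Y\subseteq\{2,4,6,\dots\}$, let $W_Y$ have $0$ on the positions $\{0\}\cup Y$ and distinct variables elsewhere. Then $H\circ W_Y\in[f,H]$, and $Z(H\circ W_Y)$ is the set of positions in $H$ of the variables $\lambda_i$ with $i\in\{0\}\cup Y$. This set depends continuously and injectively on $Y$, so as $Y$ varies it ranges over a perfect set. Hence $[f,H]$ meets both $\X$ and its complement, and $\X$ is not Ramsey.
\end{proof}

\begin{remark}
The step of~\cite{BCD} that fails is Lemma~4.1, which claims that $\fat U\mapsto F_{\fat U}$ is continuous for the two Ellentuck topologies. In fact $\fat V\leq\fat U$ does not imply $F_{\fat V}\in F_{\fat U}\circ\M$. In the example above, a subtree of $\fat U$ can create new zeros by copying a zero from level $0$, while composing with a member of $\M^1$ cannot. For other spaces of trees in which amalgamation is an issue, see Todorcevic and Unger~\cite{TU}.
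\end{remark}

\end{document}
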